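# Optimal Online Bookmaking Without a Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatt, Ordentlich and Sabag showed that the minimax loss of binary online bookmaking is $T+\sqrt T$ when the number of rounds $T$ is known, and asked what is possible when it is not. We answer this exactly. One strategy has loss at most $t+\gamma\sqrt t$ at every time $t$, for an explicit constant $\gamma\approx1.4928$. No smaller constant is possible, even asymptotically. For every number $K$ of outcomes, we identify the optimal asymptotic constant as the value of a convex variational problem. Its ratio to the known-horizon constant of Tal and Sabag is bounded away from $1$ uniformly in $K$, and is at most $\sqrt2+o(1)$ as $K\to\infty$.

## 1. Problem and results

Fix $K\ge2$. Let $\Delta\subset\mathbb R^K$ be the probability simplex, $\Delta^\circ$ its relative interior, and $o=\mathbf 1/K$ its center. In round $t$ the bookmaker quotes $r^t\in\Delta^\circ$, and then the gambler bets $q^t\in\Delta$. The net liability on outcome $k$ is
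$$x^t_k=\sum_{i\le t}\Big(\frac{q^i_k}{r^i_k}-1\Big).$$
A bet is *decisive* if it is a basis vector $e_k$. A *strategy* $S$ maps each finite history of bets to a quote. Its regret is
$$R_t(S)=\sup_{q^1,\dots,q^t}\ \max_k x^t_k .$$
The house loss of [1] is $t+R_t(S)$. The known-horizon optimum is $R^*_{T,K}=\inf_S R_T(S)$.

### Previous results

- Bhatt, Ordentlich and Sabag [1] introduced the game and proved $R^*_{T,2}=\sqrt T$.
- Tal and Sabag [2] solved the known-horizon game for all $K$: the loss $T+R^*_{T,K}$ is the largest root of an explicit polynomial of degree $K$. They proved that $R^*_{T,K}/\sqrt T\to\beta_K$, the largest zero of the Hermite polynomial $\mathrm{He}_K$. Here $\beta_K=(2+o(1))\sqrt K$.

Both optimal strategies need $T$. The concluding section of [1] asks for a near-optimal horizon-free strategy and records the regret bound $O(t^{3/4})$. The standard doubling trick already turns the results above into $O(\sqrt t)$, for example $(2+\sqrt2)\sqrt t$ when $K=2$. So the issue is the exact minimax constant. To my knowledge it was not known for any $K$.

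### New results

Put $g(\tau)=2\ln(\cosh\tau)/\sinh^2\tau$ and
$$c(a)=a\exp\int_0^\infty\Big[1-\big(1+g(\tau)/a^2\big)^{-1/2}\Big]d\tau,\qquad \gamma=\min_{a>0}c(a).$$
We prove that the minimum is attained and that $\sqrt2<\gamma\le2\sqrt{\ln2}$. Numerical quadrature gives $\gamma\approx1.4928$ at $a\approx0.595$. No proof uses these decimals.

**Theorem 1.** Let $K=2$.

(a) There is a strategy with $R_t\le\gamma\sqrt t$ for every $t\ge1$. Its quote depends only on the current liabilities, and not on time.

(b) Against every strategy, some infinite sequence of decisive bets has $\limsup_t \max_kx^t_k/\sqrt t\ge\gamma$.

Thus $\min_S\sup_t R_t(S)/R^*_{t,2}=\gamma$. We prove (a) more generally: if the gambler may stake any total up to a limit $w_t$ that is revealed before the quote, then $\max_kx_k^t\le\gamma(\sum_{i\le t}w_i^2)^{1/2}$.

For general $K$, let $\mathcal H=\{m\in\mathbb R^K:\sum_km_k=0\}$. For a positive semidefinite quadratic form $A$ on $\mathcal H$, define
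$$A^*(k)=\sup_{m\in\mathcal H}\big(2m_k-A[m]\big).$$
This is convex and nonincreasing in $A$. For convex $u$, let $\nabla^2u$ denote the density of the absolutely continuous part of its Hessian measure. The singular part is positive semidefinite. Call a bounded convex function $u:\Delta^\circ\to[0,\infty)$ *admissible* if
$$\sum_{k=1}^K\frac{(\nabla^2u(p))^*(k)}{p_k}\le u(p)\quad\text{for almost every }p.\tag{1}$$
Let $\gamma_K=\inf\{\sup u: u\text{ admissible}\}$.

**Theorem 2.** For every $K\ge2$,
$$\inf_S\ \limsup_{t\to\infty}\frac{R_t(S)}{\sqrt t}=\gamma_K .$$
Against every strategy, some infinite sequence of decisive bets has $\limsup_t\max_kx_k^t/\sqrt t\ge\gamma_K$. Moreover $\gamma_2=\gamma$.

**Theorem 3.** For every $K\ge2$, an explicit strategy has $R_t\le2\sqrt{2Kt}+K$ for all $t$. There is an absolute constant $\varepsilon_0>0$ such that
$$\beta_K^2+\varepsilon_0^2K\le\gamma_K^2\le8K\qquad\text{for all }K\ge2.$$

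Hence $\inf_K\gamma_K/\beta_K>1$, while $\limsup_K\gamma_K/\beta_K\le\sqrt2<\gamma_2/\beta_2$.

**Sources of ideas.** Measuring horizon-free regret against the fixed-horizon optimum follows Luo and Schapire [3]. The plan for Theorem 1 is to solve a self-similar continuous problem and then show that discreteness costs nothing. It is modeled on the two-expert theorem of Harvey, Liaw, Perkins and Randhawa [4], although our equation and discretization argument are different. The curve in Section 3 is a self-similar solution of curvature flow in the Minkowski plane, a class studied in [5]. Section 5 uses square-root and log-barrier regularizers from bandit theory [6, 7]. Section 6.1 adapts the upper barrier of Batson, Spielman and Srivastava [8].

## 2. The constant $\gamma$

For $a>0$, let $h=h_a(\theta)$ solve
$$h''=h+1/h,\qquad h(0)=a,\quad h'(0)=0.$$
The solution is even, convex and defined on $\mathbb R$, and
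$$h'^2=h^2-a^2+\ln(h^2/a^2).\tag{2}$$
Define $u_a(\tanh\theta)=h(\theta)/\cosh\theta$. Differentiating twice gives
$$(1-y^2)\,u_a(y)\,u_a''(y)=1,\qquad u_a(0)=a,\quad u_a'(0)=0.\tag{3}$$
For $\theta\ge0$, write $h=a\cosh\tau$ with $\tau\ge0$. Then (2) becomes
$$\theta=\int_0^\tau(1+g/a^2)^{-1/2}.\tag{4}$$
Therefore $\sup u_a=u_a(\pm1)=\lim ae^{\tau-\theta}=c(a)$. Since $u_a\ge a$, equation (3) also gives
$$u_a(y)\le a+\frac1a\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)}\le a+\frac{\ln 2}{a}\,y^2.\tag{5}$$

**Lemma 1.** There is $a_*>1/2$ such that every bounded convex $U\ge0$ on $(-1,1)$ with $(1-y^2)UU''\ge1$ almost everywhere has $\sup U\ge c(a_*)$. Consequently $c(a_*)=\gamma=\gamma_2$.

*Proof.* The function $\phi=\partial_au_a$ is even, has $\phi(0)=1$, and solves
$$\phi''=-V\phi,\qquad V=\frac1{(1-y^2)u_a^2}.$$
Let $J_a(\tau)=\int_0^\tau (g/a^2)(1+g/a^2)^{-3/2}$. Differentiate $h_a(\theta)=a\cosh\tau$ in $a$ at fixed $\tau$, using (4). For $\theta>0$ this gives
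$$a\,\phi(\tanh\theta)=\frac{h'}{\cosh\theta}\Big(\frac h{h'}-J_a(\tau)\Big).$$
We have $dJ_a/d\theta=1-(h^2-a^2)/h'^2$. So the factor in parentheses has $\theta$-derivative $-(1+a^2)/h'^2<0$. Its limit is $1-J_a(\infty)$, while $h'/\cosh\theta\to c(a)$. Thus $\phi>0$ on $(-1,1)$ if $J_a(\infty)\le1$. If $J_a(\infty)=1$, then also $\phi(\pm1)=0$.

We claim that $J_{1/2}(\infty)>1$. Otherwise $\phi>0$ for $a=1/2$, and $\chi=\phi'/\phi$ satisfies $V=-\chi'-\chi^2$. For Lipschitz $f$ with compact support in $(-1,1)$,
$$\int Vf^2=\int(2ff'\chi-f^2\chi^2)\le\int f'^2 .$$
Taking $f=(\rho^2-y^2)_+$ and letting $\rho\uparrow1$ gives $\int_0^1(1-y^2)u_{1/2}^{-2}\,dy\le4/3$. But $u_{1/2}\le(1+3y^2)/2$ by (5), so this integral is at least
$$\int_0^1\frac{4(1-y^2)}{(1+3y^2)^2}\,dy=\frac23+\frac{4\pi}{9\sqrt3}>\frac43 .$$
This proves the claim.

The quantity $J_a(\infty)$ is continuous in $a$ and tends to $0$ as $a\to\infty$. So it equals $1$ at some $a_*>1/2$. Fix $a=a_*$ and put $\psi=V\phi=-\phi''>0$. Concavity gives $\phi\le1$, so $|\phi'(y)|=O(\ln\frac1{1-y})$ as $y\to1$. Hence $\phi(y)=O((1-y)\ln\frac1{1-y})$, and $\psi$ is integrable.

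Extend $U$ continuously to $[-1,1]$. Let $G$ be the Dirichlet Green function of $-d^2/dy^2$ on this interval. Then $\phi(y)=\int G(y,z)\psi(z)\,dz$, and $U$ equals its affine interpolant at $\pm1$ minus $\int G(y,z)\,dU'(z)$. By Fubini, the evenness of $\psi$, and AM–GM,
$$\frac{U(1)+U(-1)}2\int\psi=\int U\psi+\int\phi\,dU'\ge2\int\sqrt{\frac{\psi\phi}{1-y^2}}\;dy .$$
Equality holds for $U=u_{a_*}$, because $u_{a_*}\psi=\phi u_{a_*}''$. Hence $\sup U\ge c(a_*)$. Taking $U=u_a$ for arbitrary $a$ shows that $c(a_*)=\gamma$.

Finally let $K=2$ and $p=(\frac{1+y}2,\frac{1-y}2)$. Then $(\nabla^2u)^*(k)=1/(4u''(y))$, so (1) reads $(1-y^2)uu''\ge1$. Thus $\gamma_2=\gamma$. ∎

Inequality (5) gives $\gamma\le2\sqrt{\ln2}$. For $u=u_{a_*}$, integration by parts gives
$$\gamma=\int_0^1\Big(u+\frac{1-y^2}{2}u''\Big)dy=\int_0^1\Big(u+\frac1{2u}\Big)dy>\sqrt2 .$$

## 3. The binary strategy: proof of Theorem 1(a)

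In this section $a=a_*$, $h=h_a$ and $u=u_a$. For $x\in\mathbb R^2$, define
$$\ell_\theta(x)=\tfrac12(e^\theta x_1+e^{-\theta}x_2),\qquad N(x)=\max\Big\{0,\ \sup_\theta\frac{\ell_\theta(x)}{h(\theta)}\Big\}.$$
With $y=\tanh\theta$, the ratio equals $(\frac{1+y}2x_1+\frac{1-y}2x_2)/u(y)$. So $N$ is finite, sublinear, symmetric in the two coordinates, and nondecreasing in each. Letting $y\to\pm1$ gives
$$\max(x_1,x_2)\le\gamma N(x).\tag{6}$$

**Proposition 2.** For every $z\in\mathbb R^2$ and $w>0$, there is a quote $r$ with
$$N\big(z+w(e_k/r_k-\mathbf 1)\big)^2\le N(z)^2+w^2\qquad(k=1,2).$$

This implies Theorem 1(a). At liabilities $z$ and stake limit $w$, quote an $r$ that minimizes the larger of the two left sides. They are monotone in $r_1$ in opposite directions, and each blows up at one end, so it suffices to equalize them. Every legal bet leads to a convex combination of $z$ and the two displayed points. Since $N^2$ is convex, induction gives $N(x^t)^2\le\sum_{i\le t}w_i^2$. Now apply (6).

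The rest of the section proves Proposition 2.

### 3.1 The curve $N=1$

Let
$$X(\theta)=\big(e^{-\theta}(h+h'),\ e^\theta(h-h')\big),\qquad v_\theta=(e^{-\theta},-e^\theta).$$
Direct differentiation gives
$$X'=v_\theta/h,\qquad X''=-X/h^2,\qquad\det(X,X')=-2 .$$
Also $\ell_\omega(v_\theta)=\sinh(\omega-\theta)$ and $\ell_\omega(X(\omega))=h(\omega)$. So $\ell_\omega(X(\theta))\le h(\omega)$, with equality only when $\theta=\omega$. In particular $N(X(\theta))=1$.

The curve turns strictly clockwise about the origin, and $X(0)=(a,a)$. As $\theta$ goes from $0$ to $\infty$, $X_1$ increases to $\gamma$, and $X_2\to-\infty$ because $X_2'\to-2/\gamma$. By symmetry, $(n,\theta)\mapsto nX(\theta)$ is therefore a diffeomorphism from $(0,\infty)\times\mathbb R$ onto $\{N>0\}=\{\max(x_1,x_2)>0\}$. In these coordinates, $\theta\ge0$ exactly when $x_1\ge x_2$.

Consider a line $z_0+sv_\omega$. Where $N>0$, write its points as $n(s)X(\theta(s))$. Put
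$$\mathsf S=\sinh(\theta-\omega),\qquad \mathsf C=\cosh(\theta-\omega),\qquad m=\ell_\omega(X(\theta))=h\mathsf C-h'\mathsf S,$$
with $h,h'$ evaluated at $\theta$. Applying $\ell_\theta$ and $\det(X,\cdot)$ to the identity $v_\omega=\dot nX+n\dot\theta X'$ gives
$$\dot n=\mathsf S/h,\qquad n\dot\theta=m.\tag{7}$$
It follows that $n\ddot n=m^2/h^2$, and so
$$\frac12\frac{d^2}{ds^2}(n^2-s^2)=\frac{\mathsf S}{h^2}\Big[(1+h^2+h'^2)\mathsf S-2hh'\mathsf C\Big].\tag{8}$$

**Lemma 3.**

(i) $N(v_\omega)N(-v_\omega)\le8/9$ for $\omega\ge0$.

(ii) $(1+h^2+h'^2)\tanh\theta\le2hh'$ for $\theta\ge0$.

(iii) The functions $\kappa=\frac23h'$ and $B=\frac43(h^2+1)-\kappa^2$ satisfy $B\ge\kappa^2+\frac12$.

*Proof.* (i) By (3), $\frac12(u^2)''=u'^2+1/(1-y^2)\ge1$, so $u^2\ge a^2+y^2$. From $u''\ge1/u$ we get
$$u'^2\ge\ln(u^2/a^2)\ge1-a^2/u^2\ge y^2/(a^2+y^2).$$
Therefore
$$\tfrac12(u^2)''\ge1+y^2\Big(\frac1{1-y^2}+\frac1{a^2+y^2}\Big)\ge1+\frac{4y^2}{1+a^2}.$$
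Integrating, and using AM–GM and $a\ge1/2$,
$$u^2\ge a^2+y^2+\frac{2y^4}{3(1+a^2)}\ge\big(1+2\sqrt{2/15}\big)y^2\ge\tfrac53y^2 .$$
So $N(1,-1)^2\le3/5$. By Cauchy–Schwarz, $(1+|y|)^2\le(1+a^{-2})(a^2+y^2)\le5u^2$, so $N(0,1)^2\le5/4$. Coordinatewise, $v_\omega\le e^{-\omega}(1,-1)$ and $-v_\omega\le e^\omega(0,1)$. The product is thus at most $\sqrt3/2<8/9$.

(ii) Let $D=2hh'\cosh\theta-(1+h^2+h'^2)\sinh\theta$. Then $D(0)=0$ and
$$D'=(1+h^2+h'^2)\cosh\theta-2h'(h+1/h)\sinh\theta\ge2h'\sqrt{1+h^2}\,\big(\cosh\theta-\sqrt{1+h^{-2}}\,\sinh\theta\big).$$
This is nonnegative, because $u\ge|y|$ means $h\ge\sinh\theta$.

(iii) By (2) and $\ln(h^2/2)\le h^2/2-1$,
$$h'^2\le h^2-\tfrac14+\ln(4h^2)\le\tfrac32h^2+\ln8-\tfrac54\le\tfrac32h^2+\tfrac{15}{16}.$$
Hence $B-\kappa^2=\frac43(h^2+1)-\frac89h'^2\ge\frac12$. ∎

### 3.2 Comparison with conics

The next lemma places the curve outside a family of tangent conics. As in the classical Tait–Kneser theorem, the proof fixes a point and moves the point of tangency.

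**Lemma 4.** Suppose $X(\theta)=\mu X(\omega)+\sigma v_\omega$ with $\mu\ge1/3$. Then
$$E:=\sigma^2+\mu^2-1-2\kappa(\omega)\,\sigma(1-\mu)\ge0 .$$

*Proof.* Fix $\theta$, and regard $\mu,\sigma,E,h,\kappa,B$ as functions of $\omega$. Differentiating $X(\theta)=\mu X+h\sigma X'$ gives
$$h\mu'=\sigma,\qquad(h\sigma)'=-\mu .$$
We have $\mu=\ell_\omega(X(\theta))/h(\omega)\le1$, with equality only at $\omega=\theta$, where $\sigma=E=0$.

The numerator $\ell_\omega(X(\theta))$ has at most one zero in $\omega$, so $\{\mu>0\}$ is an interval. On it, $(h^2\mu')'=-\mu<0$, so $\mu$ is unimodal. Thus $I=\{\mu\ge1/3\}$ is an interval containing $\theta$.

Using $h\sigma'=-\mu-\frac32\kappa\sigma$ and $h\kappa'=\frac23(h^2+1)$, we compute
$$hE'=-\kappa\sigma^2+(1-\mu)\Big[2\kappa\mu+3\kappa^2\sigma-\tfrac43(h^2+1)\sigma\Big].$$
Adding $\kappa E$ yields
$$h^{1/3}\big(h^{2/3}E\big)'=-(1-\mu)Q,\qquad Q:=\kappa(1-\mu)+B\sigma .$$
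At $\omega=\theta$ we have $Q=0$ and $Q'=-B/h<0$. So as $\omega$ moves away from $\theta$ in either direction, $h^{2/3}E$ strictly increases until the next zero of $Q$.

Suppose that this next zero lies in $I$. Then $E>0$ there. But at that point $\sigma=-\kappa(1-\mu)/B$, so Lemma 3(iii) gives
$$E=(1-\mu)^2\,\frac{\kappa^2(1+2B)}{B^2}-(1-\mu^2)\le2(1-\mu)^2-(1-\mu^2)=(1-\mu)(1-3\mu)\le0 .$$
This is a contradiction. Hence $E\ge0$ throughout $I$. ∎

**Lemma 5.** Let $\omega\ge0$ and $n(s)=N(z_0+sv_\omega)$, where $s=0$ minimizes $n$.

(a) The function $n(s)^2-s^2$ is concave on $[0,\infty)$.

(b) If $L_-,L_+>0$ and $n(-L_-)=n(L_+)=\nu$, then $L_-L_+\ge\nu^2-n(0)^2$.

*Proof.* (a) The function $n$ is nonnegative, Lipschitz, and smooth where positive, so $n^2$ is $C^1$. On $[0,\infty)$, $n$ is nondecreasing, and its zeros, if any, form an initial interval. Beyond that interval, (7) gives $\theta\ge\omega$. Then $0\le\mathsf S/\mathsf C\le\tanh\theta$, and (8) is nonpositive by Lemma 3(ii).

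(b) If $n(0)=0$, sublinearity gives $\nu\le L_\pm N(\pm v_\omega)$, and Lemma 3(i) finishes the proof. Otherwise scale so that $n(0)=1$. Since $\dot n(0)=0$, (7) gives $z_0=X(\omega)$.

First suppose $\nu\le3$. For $s\in\{-L_-,L_+\}$, the point $(X(\omega)+sv_\omega)/\nu$ lies on the curve. Lemma 4 with $\mu=1/\nu$ and $\sigma=s/\nu$ gives
$$s^2-2\kappa(\omega)(\nu-1)s\ge\nu^2-1 .$$
Multiply the inequality for $s=L_+$ by $L_-$, multiply the one for $s=-L_-$ by $L_+$, and add. The linear terms cancel, and we obtain $L_-L_+\ge\nu^2-1$.

Now suppose $\nu>3$. Let $-l_-<0<l_+$ be the points where $n=3$, so that $l_-l_+\ge8$. Sublinearity gives $L_\pm\ge l_\pm+(\nu-3)/N(\pm v_\omega)$. By Cauchy–Schwarz and Lemma 3(i),
$$\sqrt{L_-L_+}\ge\sqrt8+\frac{3(\nu-3)}{\sqrt8}=\frac{3\nu-1}{\sqrt8}\ge\sqrt{\nu^2-1}.$$
The last step holds because $(3\nu-1)^2-8(\nu^2-1)=(\nu-3)^2$. ∎

### 3.3 Proof of Proposition 2

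Parametrize quotes by $r=(e^\omega,e^{-\omega})/(2\cosh\omega)$. Then $e_1/r_1-\mathbf1=e^{-\omega}v_\omega$ and $e_2/r_2-\mathbf1=-e^\omega v_\omega$. Put
$$N_+(\omega)=N(z+we^{-\omega}v_\omega),\qquad N_-(\omega)=N(z-we^\omega v_\omega).$$
If $N(z)=0$, take $\omega=0$. Then $N_\pm\le wN(1,-1)\le w$.

Otherwise we may assume by symmetry that $z=N(z)X(\theta_0)$ with $\theta_0\ge0$. By (7), $z$ minimizes $N$ on the line through $z$ in direction $v_{\theta_0}$, with derivative zero. Lemma 5(a) gives $N_+(\theta_0)^2\le N(z)^2+w^2e^{-2\theta_0}$. If $N_-(\theta_0)\le N_+(\theta_0)$, we are done.

Suppose instead that $N_-(\theta_0)>N_+(\theta_0)$. The function $s\mapsto N(z+sv_0)$ is convex and symmetric about $(z_2-z_1)/2\le0$, so $N_-(0)\le N_+(0)$. Hence some $\omega\in[0,\theta_0)$ has $N_-(\omega)=N_+(\omega)=:\nu$.

Along the line through $z$ in direction $v_\omega$, the function $N$ tends to infinity at both ends. Parametrize this line from a minimizer, as in Lemma 5. By (7), $\dot n>0$ at $z$, so $z$ has a parameter $s_0>0$. Set
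$$L_+=s_0+we^{-\omega},\qquad L_-=we^\omega-s_0 .$$
Then $n(-L_-)=n(L_+)>n(s_0)$. Since $n$ is nondecreasing on $[0,\infty)$, this forces $L_->0$.

By Lemma 5, the function
$$n(s)^2-\nu^2+(L_+-s)(L_-+s)$$
is concave on $[0,L_+]$, nonnegative at $0$, and zero at $L_+$. So it is nonnegative at $s_0$, where its value is $N(z)^2-\nu^2+w^2$. ∎

## 4. The lower bound for every $K$

Fix a strategy. Let $U_t(p)$ be the maximum of $p\cdot x^t$ over decisive histories of length $t$. This function is convex on $\Delta$. It is nonnegative, since the gambler can always bet on an outcome with $p_k\ge r_k$. Put
$$\bar c=\limsup_t\ \max_{p\in\Delta}U_t(p)/\sqrt t .$$

**Proposition 6.** If $\bar c<\infty$, there is an admissible $u$ with $u(p)\le\limsup_tU_t(p)/\sqrt t$ for every $p\in\Delta^\circ$. In particular $\bar c\ge\gamma_K$.

*Proof.* The functions
$$u_n=\frac1{\ln n}\sum_{t=1}^n t^{-3/2}U_{t+1}\qquad(n\ge2)$$
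are convex, nonnegative and uniformly bounded. A subsequence converges locally uniformly on $\Delta^\circ$ to a convex function $u$ that satisfies the stated upper bound. We show that $u$ satisfies (1).

Fix $m^1,\dots,m^K\in\mathcal H$ with $\sum_km^k=0$. Put
$$\eta=t^{-1/2},\qquad p^{(k)}=p+\eta\,\frac{m^k}{p_k},\qquad b(p)=\sum_k\frac{m^k_k}{p_k},\qquad\mathcal Lf=\sum_k\frac{\nabla^2f[m^k]}{p_k}.$$
Let $p$ range over a compact subset of $\Delta^\circ$, and take $t$ large enough that every $p^{(k)}$ lies in $\Delta^\circ$. Note that $\sum_kp_kp^{(k)}=p$.

Take a history attaining $U_t(p)$, with liabilities $x$ and next quote $r$. Appending the bet $e_k$ shows that
$$U_{t+1}(p^{(k)})\ge p^{(k)}\cdot x+p_k^{(k)}/r_k-1 .$$
Average with weights $p_k$, and use Cauchy–Schwarz with $\sum_kr_k=1$:
$$\sum_kp_kU_{t+1}(p^{(k)})-U_t(p)\ge\Big(\sum_k\sqrt{p_k^2+\eta m_k^k}\Big)^2-1=\eta\, b(p)+O(\eta^2).\tag{9}$$

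Let $\zeta\ge0$ be smooth with compact support in $\Delta^\circ$. For small $\eta$, each map $p\mapsto p^{(k)}$ is a diffeomorphism near that support. Changing variables gives, for every continuous $f$,
$$\int\zeta(p)\sum_kp_kf(p^{(k)})\,dp=\int f\,\zeta_\eta .$$
Here $\zeta_\eta$ is smooth in $(\eta,p)$, does not depend on $f$, and is supported in a fixed compact set. Testing on smooth $f$ identifies its Taylor coefficients:
$$\zeta_\eta=\zeta+\tfrac12\eta^2\mathcal L^\dagger\zeta+O(\eta^3)$$
uniformly, where $\mathcal L^\dagger$ is the formal adjoint. Since $U_{t+1}=O(\sqrt t)$, integrating (9) against $\zeta$ yields
$$\int\zeta\,(U_{t+1}-U_t)+\frac1{2t}\int U_{t+1}\,\mathcal L^\dagger\zeta\ge\frac1{\sqrt t}\int\zeta b-O(1/t).$$
Multiply by $2t^{-1/2}$, sum over $t\le n$, and sum the first term by parts. The boundary terms are $O(1)$, so
$$\sum_{t\le n}t^{-3/2}\int U_{t+1}\,(\zeta+\mathcal L^\dagger\zeta)\ge2\ln n\int\zeta b-O(1).$$
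Divide by $\ln n$ and pass to the limit. We obtain $u+\mathcal Lu\ge2b$ in the sense of distributions, and hence as measures.

Take absolutely continuous parts and write $A=\nabla^2u(p)$. For almost every $p$,
$$u(p)\ge\sum_k\frac{2m_k^k-A[m^k]}{p_k}.$$
This holds simultaneously for all rational families $(m^k)$ with sum zero, and hence for all families with sum zero. Choose $m^k=(A+\epsilon\,\mathrm{Id})^{-1}(e_k-o)$, with the inverse taken on $\mathcal H$. These vectors sum to zero, and they give
$$u(p)\ge\sum_k\frac{(A+\epsilon\,\mathrm{Id})^*(k)}{p_k}.$$
Letting $\epsilon\downarrow0$ proves (1). ∎

Proposition 6 also applies to the continuation of a strategy after any finite history, and that history changes the liabilities only by a fixed vector. So for every $c'<\gamma_K$, every finite decisive history has a strictly longer decisive extension with $\max_kx_k^t>c'\sqrt t$. Iterating with $c'\uparrow\gamma_K$ gives the infinite sequence in Theorem 2. Together with Lemma 1, this proves Theorem 1(b).

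## 5. The matching upper bound for every $K$

Let $u$ be admissible. Fix $\delta\in(0,1/2)$ and put $\lambda=1+\delta$.

**Smoothing.** Let $Y$ be a random point with a smooth density compactly supported in $\Delta^\circ$. For small $\epsilon\le\delta$, put $P=(1-\epsilon)p+\epsilon Y$ and
$$\tilde u(p)=(1-\epsilon)^{-2}\,\mathbb E\,u(P)+4\delta\Big(\sqrt K-\sum_k\sqrt{p_k}\Big)+\delta .$$
The first term is smooth on a neighborhood of $\Delta$, and its Hessian is at least $\mathbb E\,\nabla^2u(P)$. The second term is nonnegative and has Hessian $m\mapsto\delta\sum_km_k^2p_k^{-3/2}$.

Write $H=\nabla^2\tilde u$. If $p_k\le\sqrt\epsilon$, the second term gives $H^*(k)/p_k\le\epsilon^{1/4}/\delta$. If $p_k>\sqrt\epsilon$, then $P_k\le(1+\sqrt\epsilon)p_k$, and Jensen's inequality gives
$$\frac{H^*(k)}{p_k}\le(1+\sqrt\epsilon)\,\mathbb E\,\frac{(\nabla^2u(P))^*(k)}{P_k}.$$
Since $u$ is bounded, for small enough $\epsilon$ we get, on all of $\Delta^\circ$,
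$$\sum_k\frac{H^*(k)}{p_k}\le(1+\sqrt\epsilon)\,\mathbb E\,u(P)+K\epsilon^{1/4}/\delta\le\tilde u(p).\tag{10}$$

**The potential.** For a constant $\Lambda$ chosen below, define
$$\Psi_t(p)=\lambda\sqrt t\,\tilde u(p)-\Lambda\sum_k\ln p_k,\qquad\Phi_t(x)=\max_{p\in\Delta^\circ}\big(p\cdot x-\Psi_t(p)\big).$$
The Hessian of the first term of $\tilde u$ is uniformly continuous, and $H\succeq\delta\,\mathrm{Id}$. The other Hessians in $\Psi_t$ are diagonal, with entries proportional to powers of the $p_k$. So there is $\rho>0$, independent of $t$ and $\Lambda$, such that
$$\max_j|\ln(p'_j/p_j)|\le\rho\quad\Longrightarrow\quad\nabla^2\Psi_t(p')\succeq\lambda^{-1}\nabla^2\Psi_t(p).\tag{11}$$
Take $\Lambda\ge\max\{4/\rho,\,2/\delta\}$. In particular $\Lambda\ge4$.

The function $\Phi_t$ is smooth and convex, and $\Phi_t(x-\mathbf1)=\Phi_t(x)-1$. Its gradient is the maximizer $p$. Its Hessian $M$ satisfies $M_{kk}=(\nabla^2\Psi_t(p))^*(k)\le p_k^2/\Lambda$, and therefore $|M_{jk}|\le p_jp_k/\Lambda$.

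Let $p(s)=\nabla\Phi_t(x+se_k)$ for $0\le s\le2/p_k$. Since $(1/p_k(s))'\ge-1/\Lambda$, we have $p_k(s)\le2p_k$. Then $|(\ln p_j(s))'|\le2p_k/\Lambda$, so $|\ln(p_j(s)/p_j)|\le\rho$ for every $j$. By (11) and Taylor's theorem, for $0\le\sigma\le2$,
$$\Phi_t(x+\sigma e_k/p_k)\le\Phi_t(x)+\sigma+\alpha_k\sigma^2,\qquad \alpha_k:=\frac{\lambda M_{kk}}{2p_k^2}\le\frac1\Lambda.\tag{12}$$

**The strategy.** In round $t$, evaluate $p$ and $\alpha$ at $x=x^{t-1}$ and quote
$$r_k=\frac{p_k(1+\lambda\alpha_k)}Z,\qquad Z=1+\lambda\sum_jp_j\alpha_j\le\lambda .$$
Then $\sigma=p_k/r_k\le\lambda$, so $\sigma+\alpha_k\sigma^2\le\sigma(1+\lambda\alpha_k)=Z$. By (12) and (10), every decisive bet gives
$$\Phi_t(x^t)-\Phi_t(x)\le Z-1=\frac{\lambda^2}2\sum_k\frac{M_{kk}}{p_k}\le\frac{\lambda\tilde u(p)}{2\sqrt t}\le\Psi_t(p)-\Psi_{t-1}(p)\le\Phi_{t-1}(x)-\Phi_t(x).$$
By convexity the same holds for all bets. Hence $\Phi_t(x^t)\le\Phi_0(0)\le0$.

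Test this inequality at $p=(1-1/t)e_k+o/t$, and use $o\cdot x^t\ge-t$:
$$(1-1/t)\,x^t_k\le\lambda\sqrt t\,\sup\tilde u+\Lambda K\ln(Kt)+1 .$$
So $\limsup_tR_t/\sqrt t\le\lambda\sup\tilde u\le\sup u+O(\delta)$. Letting $\delta\to0$ and taking the infimum over $u$ completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

### 6.1 An explicit strategy

For $d\in(0,\infty)^K$, let $\mathcal M(d)=(\sum_k1/d_k)^{-1}$. This function is increasing, concave and homogeneous of degree one. Hence $\mathcal M(d+s\mathbf1)\ge\mathcal M(d)+s/K$ for $s\ge0$. Put
$$b_t=\sqrt{2t/K},\qquad C_t=K+Kb_t+\sum_{i=1}^t\frac1{b_i}\le K+2\sqrt{2Kt}.$$
We maintain the invariant that $d^t=C_t\mathbf1-x^t$ is positive and $\mathcal M(d^t)\ge1+b_t$. This holds at $t=0$.

In round $t$, let $d=d^{t-1}+K(b_t-b_{t-1})\mathbf1$, so that $\mathcal M(d)\ge1+b_t$. Let $d'=d+(1+1/b_t)\mathbf1$, and define
$$D=\sum_k\Big(\frac1{d_k}-\frac1{d_k'}\Big)\ge\Big(1+\frac1{b_t}\Big)\sum_k\frac1{(d'_k)^2},\qquad\rho_k=\frac1{d'_k}+\frac1{D(d'_k)^2}.$$
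Then $\sum_k\rho_k\le\frac1{1+b_t}+\frac{b_t}{1+b_t}=1$. Quote $r=\rho/\sum_k\rho_k$, so that $r\ge\rho$ coordinatewise.

After the bet $e_k$, we have $d^t=d'-e_k/r_k\ge d'-e_k/\rho_k$. Since $(d_k'-1/\rho_k)^{-1}=1/d'_k+D$, the last vector is positive and has the same value of $\mathcal M$ as $d$. So the invariant persists after decisive bets, and by concavity after all bets. Thus $R_t\le C_t$, and Theorem 2 gives $\gamma_K^2\le8K$.

### 6.2 A uniform gap

**Lemma 7.** There is an absolute constant $\varepsilon_0>0$ such that every admissible $u\le3\sqrt K$ has $u(o)\ge\varepsilon_0\sqrt K$.

*Proof.* For $L>1$, let $f(w)=\frac L{L-1}w^{-2}$ on $[1,L]$. This density has mean $\mu=\frac L{L-1}\ln L\ge1$. Define its Stein kernel $\tau\ge0$ by
$$\tau(w)f(w)=\int_w^L(s-\mu)f(s)\,ds .$$
The right side vanishes at both endpoints. For large $L$, it is at least $\frac12\ln L-1$ on $[\mu,\sqrt L]$. Hence
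$$\sigma:=\int\sqrt\tau\,f\ge\sqrt{\tfrac12\ln L-1}\;\ln(\sqrt L/\mu),$$
and $\sigma/\mu\to\infty$ as $L\to\infty$. Fix $L$ with $\sigma\ge20\mu$, and put $\varepsilon_0=1/(2L)$.

Let $W_1,\dots,W_K$ be independent with density $f$, and let $\bar W$ be their average. Define
$$p(W)=(1-\varepsilon_0\bar W)\,o+\varepsilon_0W/K,\qquad F(W)=u(p(W)).$$
Both $p(W)$ and $p(2W)$ are convex combinations of $o$ and $W/(K\bar W)\in\Delta^\circ$. By convexity of $u$,
$$\max\{\mathbb EF(W),\ \mathbb EF(2W)\}\le u(o)+6\varepsilon_0\mu\sqrt K.\tag{13}$$
The function $F$ is convex, nonnegative, and invariant under adding multiples of $\mathbf 1$. Integrate by parts in each coordinate, and discard the nonnegative singular parts of the second derivatives:
$$\mathbb E\sum_k\tau(W_k)\,\partial_k^2F\le\mathbb E\,(W-\mu\mathbf1)\cdot\nabla F=\mathbb E\,W\cdot\nabla F\le\mathbb EF(2W).\tag{14}$$

Let $A=\nabla^2u(p(W))$. Since $p_k(W)\le2/K$, condition (1) gives $\sum_kA^*(k)\le2F/K$ almost surely. The definition of $A^*$ gives $A[m]\,A^*(k)\ge m_k^2$. Therefore
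$$\partial_k^2F=\frac{\varepsilon_0^2}{K^2}A[e_k-o]\ge\frac{\varepsilon_0^2}{4K^2A^*(k)}.$$
By Cauchy–Schwarz,
$$F\sum_k\tau(W_k)\,\partial_k^2F\ge\frac{\varepsilon_0^2}{8K}\Big(\sum_k\sqrt{\tau(W_k)}\Big)^2 .$$
Take square roots and expectations, and apply Cauchy–Schwarz again with (13) and (14):
$$u(o)+6\varepsilon_0\mu\sqrt K\ge\varepsilon_0\sigma\sqrt{K/8}\ge7\varepsilon_0\mu\sqrt K .$$
Since $\mu\ge1$, the lemma follows. ∎

Now take a strategy with $c_S:=\limsup_tR_t/\sqrt t\le3\sqrt K$. By Proposition 6 and Lemma 7,
$$\limsup_tU_t(o)/\sqrt t\ge\varepsilon_0\sqrt K .$$
We claim that for all $t$ and $n$,
$$R_{t+n}\ge U_t(o)+R^*_{n,K}.\tag{15}$$

Take a history whose liabilities $x$ attain $U_t(o)=o\cdot x$. Over the next $n$ rounds, the continuation strategy adds at most $R_{t+n}-x_k$ to liability $k$. Form a new $n$-round strategy by running the $K$ cyclic relabelings of this continuation on the same bets and averaging their quotes. Since $1/r$ is convex, the new strategy has regret at most $R_{t+n}-o\cdot x$. This proves (15).

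Put $n=\lfloor\xi t\rfloor$ for a fixed $\xi>0$, and use the limit $R^*_{n,K}/\sqrt n\to\beta_K$ from [2]. Then (15) gives
$$c_S\sqrt{1+\xi}\ge\varepsilon_0\sqrt K+\beta_K\sqrt\xi .$$
The choice $\xi=\beta_K^2/(\varepsilon_0^2K)$ yields $c_S^2\ge\beta_K^2+\varepsilon_0^2K$. By Theorem 2 and the bound $\gamma_K<3\sqrt K$, the infimum of $c_S$ over these strategies is $\gamma_K$. This completes the proof of Theorem 3. ∎

## 7. What remains open

For $K\ge3$, Theorem 2 is asymptotic and gives $\gamma_K$ only in variational form. I do not know whether $R_t\le\gamma_K\sqrt t$ can be achieved at every $t$, as it can for $K=2$. I also do not know whether $\gamma_K/\beta_K$ converges as $K\to\infty$.
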